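\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf 0}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{A Short Construction of the Beilinson-Kato Modular Symbols}
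\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Busuioc, Park, Patashnick and Stevens attach to the Siegel units a
$\GL_n(\Q)$-invariant modular symbol, whose values are distributions with
coefficients in the Milnor $K$-theory of the modular function field. We give a
short, elementary proof of their theorem. The residues of an elliptic function
with three simple poles add up to zero, so they give a Steinberg relation. When
the poles are fixed at $N$-torsion points and the zeros run over the $N$-torsion
points, the mean of these Steinberg relations is the Manin relation. The cocycle
relation for every $n$ then follows from a factorization. We also restore a
constant that is missing from the distribution relation at the origin, and show
that the resulting adjustment of the statement is the smallest possible.
\end{abstract}

\tableofcontents

\section{Introduction}

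This note gives a short proof of the main theorem of \cite{BPPS}, which assembles
Steinberg symbols of Siegel units into modular symbols. The theorem rests on two
properties of the Siegel units $g_\ba$:

(S-1) they satisfy distribution relations \cite{KL,Kat};

(S-2) the symbols $\{g_\ba,g_\bb\}$ satisfy the three-term Manin relation in $K_2$.

\noindent
The first is read off from an infinite product. The difficulty lies in the
second, and there are two established ways to prove it at all levels.

One goes back to Goncharov \cite{Gon} and is completed in \cite{BPPS}. It
constructs rational functions on the universal elliptic curve from theta
functions, applies Suslin's reciprocity law to their symbols in $K_3$, and sums
the resulting four-term relation over torsion points. Xu \cite{Xu} has recently
carried this out over integral bases, deducing reciprocity from localization for
higher Chow groups. A related motivic construction is due to Sharifi and
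Venkatesh \cite{SV}.

The other is Brunault's \cite{Bru,Bru2}, and it is the closest to ours. He starts
from the Steinberg relations of cross-ratios of division values of the
$\wp$-function, splits each into four values of an auxiliary function of three
variables, and sums over torsion points. The Manin relation comes out as a
combination of one single sum and three double sums, and the double sums drop
out when the level is odd \cite[Section 4]{Bru2}.

Our proof uses the same theta identity as Brunault's, but parametrizes it by the
zeros and poles of an elliptic function of degree three. In these coordinates
one average suffices. If the poles are fixed, any two of the three zeros vary
independently, and this makes all the unwanted terms cancel at once. No
intermediate relation is needed, and the parity of the level plays no role. Nor
do we use $K_3$, a reciprocity law in $K$-theory, or the universal elliptic
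curve. We work with rational coefficients, as \cite{BPPS} does, and do not
address the integral refinements in \cite{Bru2,SV,Xu}.

Several ingredients are borrowed. The theta identity is Weierstrass's three-term
identity, and its derivation from the residue theorem is classical
\cite[Chapter XX]{WW}. Its use as a source of Steinberg relations among Siegel
units is Brunault's. The device of killing a sum over torsion points by a
reflection is found in \cite[Lemma 2.11]{Gon}. Our induction on $n$ is that of
\cite[Proposition 4.4.1]{BPPS}, shortened by a factorization familiar from
Orlik-Solomon algebras \cite{OS}.

\subsection{Statement of the theorems}

Let $k_N$ be the field of modular functions over $\C$ for $\Gamma(N)$, viewed as
functions of $\tau$ in the upper half-plane $\fH$, and let
$k_\infty=\bigcup_N k_N$. We write
\[
\tilde K^M_n(F)=K^M_n(F)\otimes\Q,\qquad K_n=\tilde K^M_n(k_\infty),\qquad
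A=\Q^2/\Z^2,\qquad A(N)=\tfrac1N\Z^2/\Z^2,
\]
and also $e(z)=e^{2\pi iz}$, $q^\alpha=e(\alpha\tau)$ and $B_2(x)=x^2-x+\frac16$.

\begin{definition}
Put $g_\bz=1$. If $\bz\ne\ba\in A$ is represented by $(\alpha,\beta)$ with
$0\le\alpha,\beta<1$, put
\[
g_\ba=q^{B_2(\alpha)/2}\prod_{n\ge0}\bigl(1-q^{n+\alpha}e(\beta)\bigr)
\prod_{n\ge1}\bigl(1-q^{n-\alpha}e(-\beta)\bigr).
\]
\end{definition}

For $\ba\in A(N)$ one has $g_\ba^{12N}\in k_N^\times$
\cite[Chapter 2, Theorem 1.2]{KL}. Hence $g_\ba$ has a class
$\{g_\ba\}=\frac1{12N}\{g_\ba^{12N}\}$ in $\tilde K_1^M(k_N)$, a group which we
write additively. This fact is needed to state the theorems, and it is the only
fact about Siegel units that we quote. Test functions $\cS$ and distributions
$\Dist$ are recalled in Section \ref{ss:dist}.

\begin{proposition}[The Siegel distribution]\label{siegel}
Given $f\in\cS(\Q^2)$, choose $r\in\Q^\times$ such that $f$ is periodic under
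$r\Z^2$. Then
\begin{equation}\label{mu}
\bm\mu(f)=\sum_{\ba\in A}f(r\ba)\{g_\ba\}-f(0)\{r\}\ \in K_1
\end{equation}
does not depend on $r$. The distribution $\bm\mu$ satisfies
$\bm\mu([\ba+\Z^2])=\{g_\ba\}$ for all $\ba\in A$, and
\begin{equation}\label{scale}
\bm\mu(t^*f)=\bm\mu(f)+f(0)\{t\}\qquad
\text{for $t\in\Q^\times$, where $(t^*f)(x)=f(tx)$.}
\end{equation}
\end{proposition}

\begin{definition}
Let $\bm\mu^n\in\Dist(M_{n\times2}(\Q),K_n)$ be given by
\[
\bm\mu^n(\phi_1\otimes\cdots\otimes\phi_n)=\bm\mu(\phi_1)\cdots\bm\mu(\phi_n),
\]
the product being taken in the Milnor ring. Let $I_n\subset K_n$ be the subgroup
generated by the symbols $\{m,g_{\ba_2},\dots,g_{\ba_n}\}$, where $m$ is a
positive integer and $\ba_i\in A$.
\end{definition}

The term $f(0)\{t\}$ in \eqref{scale} is omitted in \cite{BPPS}, and so $I_n$
does not appear there. We show in Section \ref{ss:remark} that it cannot be
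avoided. The next two theorems are Theorems 1.1.4 and 1.1.7 of \cite{BPPS}, with
this correction. Let $\Delta_0=\operatorname{Div}^0(\PP^1(\Q))$.

\begin{theorem}\label{gl2}
There is exactly one homomorphism
$\bm\xi:\Delta_0\to\Dist(M_{2\times2}(\Q),K_2/I_2)$ such that
\[
\bm\xi\bigl((0)-(\infty)\bigr)=\bm\mu^2\quad\text{and}\quad
\bm\xi(\gamma D)=(\gamma^{-1})^*\bm\xi(D)\quad
\text{for all $D\in\Delta_0$, $\gamma\in\GL_2(\Q)$.}
\]
\end{theorem}

We regard linear forms on $\Q^n$ as row vectors, and write $e_1^*,\dots,e_n^*$
for the coordinate forms.

\begin{definition}[Ash-Rudolph \cite{AR}]
Let $M$ be a contravariant $\GL_n(\Q)$-module. A \emph{$\GL_n(\Q)$-invariant
modular symbol} is an $M$-valued function $\xi$ of $n$-tuples
$\ul=(\lambda_1,\dots,\lambda_n)$ of linear forms such that:
\begin{enumerate}
\item[(M1)] $\xi(\lambda_1\gamma,\dots,\lambda_n\gamma)=\gamma^*\xi(\ul)$ for
$\gamma\in\GL_n(\Q)$;
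\item[(M2)] $\xi(t_1\lambda_1,\dots,t_n\lambda_n)=\xi(\ul)$ for
$t_i\in\Q^\times$;
\item[(M3)] permuting the $\lambda_i$ multiplies $\xi(\ul)$ by the sign of the
permutation;
\item[(M4)] $\xi(\ul)=0$ if the $\lambda_i$ are linearly dependent;
\item[(M5)] $\sum_{i=0}^n(-1)^i
\xi(\lambda_0,\dots,\widehat{\lambda_i},\dots,\lambda_n)=0$ for all nonzero
$\lambda_0,\dots,\lambda_n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{gln}
Let $n\ge1$.
\begin{enumerate}
\item[\rm(a)] There is exactly one $\GL_n(\Q)$-invariant modular symbol
$\bm\xi_n$ with values in the module $\Dist(M_{n\times2}(\Q),K_n/I_n)$ such that
$\bm\xi_n(e_1^*,\dots,e_n^*)=\bm\mu^n$.
\item[\rm(b)] It lifts to a function $\tilde{\bm\xi}_n$ with values in
$\Dist(M_{n\times2}(\Q),K_n)$ which sends $(e_1^*,\dots,e_n^*)$ to $\bm\mu^n$ and
satisfies {\rm(M1)}, {\rm(M3)} and {\rm(M4)}. The lift satisfies {\rm(M2)} and
{\rm(M5)} on every test function that vanishes on the subspaces
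$\{X:\lambda_iX=0\}$ attached to the forms involved.
\end{enumerate}
\end{theorem}

The heart of both theorems is the following relation, in which no quotient is
taken.

\begin{theorem}[The Manin relation]\label{manin}
Let $N\ge1$, and let $\ba_0,\ba_1,\ba_2\in A(N)$ have sum zero. Then
\[
\{g_{\ba_0},g_{\ba_1}\}+\{g_{\ba_1},g_{\ba_2}\}+\{g_{\ba_2},g_{\ba_0}\}=0
\quad\text{in }\tilde K_2^M(k_N).
\]
\end{theorem}

Section \ref{s:background} fixes notation. Section \ref{s:manin} proves
Proposition \ref{siegel} and Theorem \ref{manin}, and Section \ref{s:symbols}
deduces Theorems \ref{gl2} and \ref{gln}. None of these proofs uses Section
\ref{ss:remark}.

\subsection{Remark on the original formulation}\label{ss:remark}

Our statements differ from the printed ones in two places, and both changes are
forced.

First, the forms in (M5) must be nonzero. If $\lambda_0=0$ were allowed, as in
\cite[Definition 4.1.2]{BPPS}, then (M4) and (M5) would give $\xi=0$.

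Second, \cite[Proposition 1.1.2]{BPPS} asserts that
$[\ba+\Z^2]\mapsto\{g_\ba\}$ extends to a $\Q^\times$-invariant distribution on
all of $\Q^2$. This is true on test functions vanishing at the origin. At the
origin it fails, because
\begin{equation}\label{origin}
\prod_{\bz\ne\bb\in A(m)}g_\bb=m
\end{equation}
by Lemma \ref{distrel}. For example,
$g_{(0,1/2)}\,g_{(1/2,0)}\,g_{(1/2,1/2)}
=2\prod_{n\ge1}(1+q^n)^2(1-q^{2n-1})^2=2$.
By (M1) and (M2), the value of a modular symbol at $(e_1^*,\dots,e_n^*)$ is
invariant under diagonal matrices. The next proposition therefore shows that
$K_n/I_n$ is the largest quotient of $K_n$ in which the theorem of \cite{BPPS}
can hold, and that Theorem \ref{gln} proves it in every such quotient.

\begin{proposition}
Let $J\subset K_n$ be a subgroup. Suppose that
$\delta\in\Dist(M_{n\times2}(\Q),K_n/J)$ is invariant under diagonal matrices,
and that
\[
\delta([\ba_1+\Z^2]\otimes\cdots\otimes[\ba_n+\Z^2])
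=\{g_{\ba_1},\dots,g_{\ba_n}\}\quad\text{for all }\ba_i\in A.
\]
Then $J\supseteq I_n$ and $\delta=\bm\mu^n$ modulo $J$. The groups $I_1$ and $I_2$
are nonzero.
\end{proposition}

\begin{proof}
By invariance, $\delta$ kills
$([\frac1m\Z^2]-[\Z^2])\otimes[\ba_2+\Z^2]\otimes\cdots\otimes[\ba_n+\Z^2]$. By
\eqref{origin}, its value on this function is $\{m,g_{\ba_2},\dots,g_{\ba_n}\}$.
So $J\supseteq I_n$. By Theorem \ref{gln}(a), $\bm\mu^n$ is then also invariant
modulo $J$. It agrees with $\delta$ on the cosets of $M_{n\times2}(\Z)$, hence on
their dilates, and hence everywhere.

Clearly $\{2\}\ne0$ in $K_1$. For even $N$, the function
$g_{(0,1/2)}^{24}=2^{24}q^2+\cdots$ has order $2N$ at the cusp $\infty$ of level
$N$. The tame symbol of $\{2,g_{(0,1/2)}^{24}\}$ there is $2^{\pm2N}$, which is
not a root of unity. So $\{2,g_{(0,1/2)}\}\ne0$ in $K_2$.
\end{proof}

\section{Background and notation}\label{s:background}

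\subsection{Test functions and distributions}\label{ss:dist}

Let $W$ be a finite-dimensional $\Q$-vector space. The group $\cS(W)$ consists of
the functions $W\to\Z$ that are supported in one lattice and periodic under
another. For an abelian group $B$ we put $\Dist(W,B)=\Hom(\cS(W),B)$. We write
$[U]$ for the characteristic function of $U$. For any fixed lattice $L$, the
functions $[r(X+L)]$ with $r\in\Q^\times$ and $X\in W$ generate $\cS(W)$.

Splitting a matrix into its rows identifies $\cS(M_{n\times2}(\Q))$ with
$\cS(\Q^2)^{\otimes n}$. An element $\gamma\in\GL_n(\Q)$ acts on distributions on
$M_{n\times2}(\Q)$ by
\[
(\gamma^*\delta)(f)=\delta\bigl(X\mapsto f(\gamma^{-1}X)\bigr).
\]
Thus $(\gamma^*\delta)([U])=\delta([\gamma U])$ and
$(\gamma_1\gamma_2)^*=\gamma_2^*\gamma_1^*$.

\subsection{Milnor $K$-groups}

The Milnor ring of a field $F$ is the tensor algebra of $F^\times$ modulo the
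Steinberg relations $\{u,1-u\}=0$, $u\neq0,1$. It is graded-commutative
\cite[Lemma 1.1]{Mil}. In $\tilde K_*^M(F)$, therefore, elements of degree one
anticommute and have square zero. Roots of unity have class zero. For
$w_0,\dots,w_m$ of degree one, put
\begin{equation}\label{P}
P(w_0,\dots,w_m)=(w_1-w_0)\cdots(w_m-w_0)
=\sum_{i=0}^m(-1)^i\,w_0\cdots\widehat{w_i}\cdots w_m .
\end{equation}
The second equality follows by expanding, since $w_0^2=0$. In particular
\[
P(w_0,w_1,w_2)=w_0w_1+w_1w_2+w_2w_0,
\]
and this vanishes when two of the $w_i$ are equal.

\section{Relations among Siegel units}\label{s:manin}

We abbreviate $\ell(\ba)=\{g_\ba\}$. For functions on $\fH$, the notation
$u\doteq v$ means that $u/v$ is a constant root of unity.

\subsection{Siegel units and the theta function}

Let
\[
\Theta(z)=q^{1/12}\bigl(e(z/2)-e(-z/2)\bigr)
\prod_{n\ge1}\bigl(1-q^ne(z)\bigr)\bigl(1-q^ne(-z)\bigr).
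\]
For fixed $\tau$ this is an odd entire function of $z$. Its zeros are the points
of $\Z\tau+\Z$, and they are simple. Shifting the index in the product gives
\begin{equation}\label{period}
\Theta(z+1)=-\Theta(z),\qquad \Theta(z+\tau)=-q^{-1/2}e(-z)\,\Theta(z).
\end{equation}
For $\ba=(\alpha,\beta)\in\Q^2$, put $z_\ba=\alpha\tau+\beta$ and
$\Theta_\ba=\Theta(z_\ba)$.

\begin{lemma}\label{theta}
If $\ba=(\alpha,\beta)\in\Q^2\setminus\Z^2$, then
$g_\ba\doteq q^{\alpha^2/2}\Theta_\ba$. Consequently $\ell(-\ba)=\ell(\ba)$ for
all $\ba\in A$.
\end{lemma}

\begin{proof}
For $0\le\alpha,\beta<1$, comparing the products gives
$q^{\alpha^2/2}\Theta_\ba=-e(-\beta/2)g_\ba$. By \eqref{period}, adding $1$ to
$\alpha$ multiplies $q^{\alpha^2/2}\Theta_\ba$ by $-e(-\beta)$, and adding $1$ to
$\beta$ multiplies it by $-1$. The last assertion holds because $\Theta$ is odd.
\end{proof}

The next lemma is classical. We include its proof to keep track of the constant.

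\begin{lemma}\label{distrel}
Let $m\ge1$ and $\ba\in A$. The product of the $g_\bb$ over all $\bb\in A$ with
$m\bb=\ba$ equals $g_\ba$ if $\ba\ne\bz$, and equals $m$ if $\ba=\bz$.
\end{lemma}

\begin{proof}
Let $\ba=(\alpha,\beta)$ with $0\le\alpha,\beta<1$. The points $\bb$ are
$(\frac{\alpha+j}m,\frac{\beta+h}m)$ with $0\le j,h<m$. For $\ba\ne\bz$ the claim
follows from $m\sum_jB_2(\frac{\alpha+j}m)=B_2(\alpha)$ and
\[
\prod_{h=0}^{m-1}\Bigl(1-q^{\,n\pm(\alpha+j)/m}\,
e\bigl(\pm\tfrac{\beta+h}m\bigr)\Bigr)=1-q^{\,mn\pm j\pm\alpha}\,e(\pm\beta).
\]
For $\ba=\bz$, make the same computation without the vanishing factor $n=j=h=0$.
With $E=q^{1/12}\prod_{n\ge1}(1-q^n)^2$, it gives
$E\prod_{\bb\ne\bz}g_\bb=E\prod_{h=1}^{m-1}(1-e(h/m))=mE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{siegel}]
Replacing $r$ by $-r$ does not change \eqref{mu}, because $\ell$ is even.
Replacing $r$ by $mr$, for an integer $m\ge1$, adds $f(0)\{m\}$ to the sum by
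Lemma \ref{distrel}, and adds the same amount to $f(0)\{r\}$. Any two choices of
$r$ have a common multiple, so $\bm\mu$ is well defined, and it is then clearly
additive. Taking $r=1$ gives $\bm\mu([\ba+\Z^2])=\{g_\ba\}$. Using $r/t$ for
$t^*f$ gives \eqref{scale}.
\end{proof}

\subsection{The Manin relation}

In this subsection the indices $i,j$ run over $\Z/3\Z$, and we compute in
$\tilde K_*^M(k_N)$.

\begin{lemma}\label{steinberg}
Let $\bx_0,\bx_1,\bx_2\in A(N)$ be distinct, and let $\by_0,\by_1,\by_2\in A(N)$
satisfy $\sum_j\by_j=\sum_i\bx_i$. Put
\[
R_i=\ell(\bx_{i+1}-\bx_{i+2})+\sum_j\ell(\bx_i-\by_j).
\]
Then $P(R_0,R_1,R_2)=0$.
\end{lemma}

\begin{proof}
Suppose first that some $\by_j$ equals some $\bx_i$, say $\by_0=\bx_0$. Then
$\bx_1-\by_1=\by_2-\bx_2$ and $\bx_1-\by_2=\by_1-\bx_2$. Since $\ell$ is even,
$R_1=R_2$, and we are done.

Otherwise, lift the six points to $\frac1N\Z^2$ so that the two sums remain
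equal. By \eqref{period}, the function
\[
z\longmapsto\prod_j\frac{\Theta(z-z_{\by_j})}{\Theta(z-z_{\bx_j})}
\]
is elliptic. It has three simple poles, and its residue at $z_{\bx_i}$ is
\[
\frac{-T_i}{\Theta'(0)\,\Theta_{\bx_0-\bx_1}\Theta_{\bx_1-\bx_2}
\Theta_{\bx_2-\bx_0}},
\qquad\text{where}\quad
T_i=\Theta_{\bx_{i+1}-\bx_{i+2}}\prod_j\Theta_{\bx_i-\by_j}.
\]
The residues add up to zero, so $T_0+T_1+T_2=0$. Thus $u=-T_1/T_0$ and
$1-u=-T_2/T_0$ are holomorphic functions on $\fH$ without zeros.

Let $G_i=g_{\bx_{i+1}-\bx_{i+2}}\prod_jg_{\bx_i-\by_j}$, whose class is $R_i$, and
let $x_i,y_j$ be the first coordinates of $\bx_i,\by_j$. Lemma \ref{theta} gives
$G_i\doteq q^{c/2}T_i$, where
\[
c=(x_{i+1}-x_{i+2})^2+\sum_j(x_i-y_j)^2=\sum_j\bigl(x_j^2-2x_jx_{j+1}+y_j^2\bigr)
\]
because $\sum y_j=\sum x_j$. As $c$ does not depend on $i$, we get
$u\doteq G_1/G_0$ and $1-u\doteq G_2/G_0$.

We check that $u\in k_N$. Both $u^{12N}$ and $(1-u)^{12N}$ lie in $k_N$, so each
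$\gamma\in\Gamma(N)$ multiplies $u$ and $1-u$ by constants $\zeta$ and $\zeta'$.
Then $\zeta u+\zeta'(1-u)=1$, so either $u$ is constant or $\zeta=\zeta'=1$. Hence
$u$ is $\Gamma(N)$-invariant. It is meromorphic at the cusps because $u^{12N}$
is. The Steinberg relation now gives
\[
P(R_0,R_1,R_2)=(R_1-R_0)(R_2-R_0)=\{u,1-u\}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{manin}]
Put $w_i=\ell(\ba_i)$. We must show that $\sum_iw_iw_{i+1}=0$. If one $\ba_i$ is
zero, the other two are opposite. Then two of the $w_i$ are equal, and the sum
vanishes.

Otherwise the points $\bx_0=\bz$, $\bx_1=-\ba_2$, $\bx_2=\ba_1$ are distinct, and
$\bx_{i+1}-\bx_{i+2}=\ba_i$. In Lemma \ref{steinberg} we then have
\[
R_i=w_i+S_i,\qquad S_i=\sum_j\ell(\bx_i-\by_j).
\]
Let $\Av$ denote the mean over all $(\by_0,\by_1,\by_2)\in A(N)^3$ with
$\sum_j\by_j=\sum_i\bx_i$. Any two of the $\by_j$ may be chosen freely in $A(N)$,
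and they determine the third. So $\Av(S_i)=3s$, where $s$ is the mean of $\ell$
on $A(N)$.

We claim that $\Av(S_iS_{i+1})=0$. Indeed, each of the nine terms
$\ell(\bx_i-\by_j)\,\ell(\bx_{i+1}-\by_{j'})$ has mean zero. If $j\ne j'$, the
mean is $s^2=0$. If $j=j'$, the mean is
\[
\frac1{N^2}\sum_{\by\in A(N)}\ell(\bx_i-\by)\,\ell(\bx_{i+1}-\by).
\]
Since $\ell$ is even, the substitution $\by\mapsto\bx_i+\bx_{i+1}-\by$ exchanges
the two factors. The sum therefore equals its own negative, and is zero.

Averaging Lemma \ref{steinberg} now gives
\[
0=\Av\Bigl(\sum_iR_iR_{i+1}\Bigr)
=\sum_iw_iw_{i+1}+3\sum_i(w_is+sw_i)=\sum_iw_iw_{i+1}.\qedhere
\]
\end{proof}

\section{The $\GL_n(\Q)$-invariant modular symbols}\label{s:symbols}

\subsection{The construction and its basic properties}\label{ss:basic}

Let $\Lambda$ be the matrix with rows $\lambda_1,\dots,\lambda_n$, and define
\begin{equation}\label{xi}
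\tilde{\bm\xi}_n(\ul)=
\begin{cases}\Lambda^*\bm\mu^n&\text{if }\det\Lambda\ne0,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Let $\bm\xi_n$ be its reduction modulo $I_n$. Properties (M1) and (M4) are built
into the definition. Property (M3) holds because the values of $\bm\mu$
anticommute.

By (M3) and (M4), it suffices to check (M2) when $\Lambda$ is invertible and only
$\lambda_1$ is rescaled. Given a test function $f$, let $F(X)=f(\Lambda^{-1}X)$,
and let $F_0\in\cS(M_{(n-1)\times2}(\Q))$ be the restriction of $F$ to the
matrices with first row zero. Then
\begin{equation}\label{homog}
\tilde{\bm\xi}_n(t\lambda_1,\lambda_2,\dots,\lambda_n)(f)
=\tilde{\bm\xi}_n(\ul)(f)-\{t\}\,\bm\mu^{n-1}(F_0),
\end{equation}
where $\bm\mu^0$ is the identity of $\Z$. This follows from \eqref{scale} when
$F$ is a pure tensor, and by additivity in general. By \eqref{mu} and Lemma
\ref{distrel}, the values of $\bm\mu$ are integral combinations of the
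$\{g_\ba\}$. So the last term of \eqref{homog} lies in $I_n$. It is zero if $f$
vanishes on $\{X:\lambda_1X=0\}$, for then $F_0=0$. This proves (M2) in both of
the senses required by Theorem \ref{gln}.

\subsection{The cocycle relation}

\begin{proposition}\label{higher}
Let $w:A\to K_1$ be any function with $w(\ba)=\{g_\ba\}$ for $\ba\ne\bz$. If
$m\ge1$ and $\ba_0+\cdots+\ba_m=\bz$, then $P(w(\ba_0),\dots,w(\ba_m))=0$ in
$K_m$.
\end{proposition}

\begin{proof}
Put $w_i=w(\ba_i)$. The case $m=1$ says that $w$ is even. For $m=2$, either all
the $\ba_i$ are nonzero and Theorem \ref{manin} applies, or two of the $w_i$ are
equal. For $m\ge3$, let $v=w(\ba_0+\ba_1)$. The case $m=2$ gives
$(w_1-w_0)(v-w_0)=0$. We may therefore replace $w_0$ by $v$ in every factor of
the product \eqref{P} after the first:
\[
P(w_0,\dots,w_m)=(w_1-w_0)\,P(v,w_2,\dots,w_m).
\]
The right side vanishes by induction.
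\end{proof}

\begin{lemma}\label{cocycle}
Suppose that $\lambda_0,\dots,\lambda_n$ span the dual of $\Q^n$, and that
$\lambda_0+\cdots+\lambda_m=0$ for some $m$ with $1\le m\le n$. Then
$\tilde{\bm\xi}_n$ satisfies {\rm(M5)} for these forms, on all test functions.
\end{lemma}

\begin{proof}
Let $\Lambda_i$ be the matrix with rows $\lambda_j$, $j\ne i$. It is invertible
exactly when $i\le m$. Let
\[
L=\{X\in M_{n\times2}(\Q):\lambda_jX\in\Z^2\text{ for }0\le j\le n\}.
\]
For $i\le m$ the condition on $\lambda_iX$ follows from the others, so
$\Lambda_iL=M_{n\times2}(\Z)$. It suffices to evaluate (M5) on $f=[r(X+L)]$. Put
$w(\ba)=\bm\mu([r(\ba+\Z^2)])$, which is $\{g_\ba\}$ for $\ba\ne\bz$, and put
$w_j=w(\lambda_jX)$. For $i\le m$ we have
\[
(\Lambda_i^*\bm\mu^n)(f)
=\bm\mu^n\Bigl(\bigotimes_{j\ne i}\,[r(\lambda_jX+\Z^2)]\Bigr)
=w_0\cdots\widehat{w_i}\cdots w_n .
\]
By \eqref{P}, the alternating sum is $P(w_0,\dots,w_m)\,w_{m+1}\cdots w_n$. This
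is zero by Proposition \ref{higher}, since $\lambda_0X+\cdots+\lambda_mX=0$.
\end{proof}

\subsection{The proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{gln}]
Properties (M1) and (M4) force the formula \eqref{xi}, which gives uniqueness. By
Section \ref{ss:basic}, only (M5) remains. If $\lambda_0,\dots,\lambda_n$ do not
span, every term is zero. If they span, choose a nontrivial linear relation among
them. At least two of its coefficients are nonzero, because no $\lambda_i$ is
zero. After permuting and rescaling the forms, we are in the situation of Lemma
\ref{cocycle}. Permuting changes the alternating sum only by a sign, by (M3).
Rescaling changes its value on $f$ by an element of $I_n$, by \eqref{homog}, and
does not change it at all if $f$ vanishes on the subspaces $\{X:\lambda_iX=0\}$.
This proves (a) and (b).
\end{proof}

The basis-free version \cite[Theorem 4.1.3]{BPPS}, for a vector space $V$, follows
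on choosing an isomorphism $V\simeq\Q^n$.

\begin{proof}[Proof of Theorem \ref{gl2}]
For $r=x/y\in\PP^1(\Q)$, choose a nonzero form $\lambda_r$ that kills the column
vector with entries $x,y$. By (M2), nothing below depends on this choice. We may
take $\lambda_0=e_1^*$, $\lambda_\infty=e_2^*$ and
$\lambda_{\gamma r}=\lambda_r\gamma^{-1}$. Define
\[
\bm\xi\Bigl(\sum_rn_r(r)\Bigr)=\sum_rn_r\,\bm\xi_2(\lambda_r,\lambda_\infty).
\]
By (M5), $\bm\xi((r)-(s))=\bm\xi_2(\lambda_r,\lambda_s)$. Hence
$\bm\xi((0)-(\infty))=\bm\mu^2$, and (M1) gives
$\bm\xi(\gamma D)=(\gamma^{-1})^*\bm\xi(D)$. Uniqueness holds because the
$\GL_2(\Q)$-translates of $(0)-(\infty)$ generate $\Delta_0$.
\end{proof}

\end{document}
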